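# Threshold resummation for semi-inclusive DIS at next-to-leading power in all partonic channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend threshold resummation for semi-inclusive deep-inelastic scattering to the terms suppressed by one power of either Mellin variable, in every channel that contributes at this power. For the quark channel we obtain a closed next-to-leading logarithmic (NLL) formula. For the channels with an incoming or a fragmenting gluon we obtain a closed NLL evolution kernel, and we determine the three highest towers of logarithms of the $\overline{\rm MS}$ coefficient functions to all orders. We also relate the result to a product of inclusive deep-inelastic and $e^+e^-$ structure functions. The derivation uses collinear factorization, the method of regions and known anomalous dimensions.

## 1. Introduction

Semi-inclusive deep-inelastic scattering (SIDIS), $\ell p\to\ell hX$, is a main source of information on fragmentation functions, together with single-inclusive annihilation (SIA), $e^+e^-\to hX$. Its coefficient functions contain large logarithms of the Mellin variables $N$ and $M$ conjugate to $x$ and $z$. Anderle, Ringer and Vogelsang [1], building on [2], resummed these to NLL accuracy at leading power, where only the channel $q\to q$ contributes.

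SIDIS has since been computed at second [3] and third order [4,5], and the leading-power resummation has reached N$^3$LL and beyond [6,7]. At third order the channels $g\to q$ and $q\to g$ can cancel much of the $q\to q$ correction [5]. These channels first appear at next-to-leading power (NLP), that is, at orders $1/N$ and $1/M$.

Existing NLP resummations for SIDIS concern the quark channel. Ref. [6] includes the dominant term. The next-to-soft exponent of [7,8] needs new coefficients from fixed-order calculations at each loop order. The non-singlet single-soft resummation of [9] sums the logarithms of one variable with the other held fixed.

More is known for observables with one scaling variable. The off-diagonal channels of inclusive DIS and SIA have been resummed through three towers [10,11], and the underlying soft-quark Sudakov factor has been studied in [12]. The leading NLP logarithms of the non-singlet evolution kernels were found in [13], and Grunberg proposed their all-order form [14].

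Here we resum the logarithms of both $N$ and $M$ at NLP in all three SIDIS channels. The main results are eqs. (10), (13), (17) and (19). To our knowledge the two gluon channels of SIDIS have not been resummed before at any accuracy. We take from [10–12] the idea of combining $d$-dimensional scaling with the cancellation of poles. We use it to reduce the NLL problem to the emission of a single soft quark, so that no endpoint-divergent convolution has to be renormalized.

## 2. Resummation for SIDIS at next-to-leading power

### 2.1 Notation

We set $a=\alpha_s/4\pi$. In $d=4-2\epsilon$ dimensions, $da/d\ln\mu^2=-\epsilon a-\beta(a)$, with $\beta=\beta_0a^2+\dots$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. Integrals down to $\mu=0$ are defined for $\epsilon<0$. We write $\bar N=Ne^{\gamma_E}$, $\bar M=Me^{\gamma_E}$ and $\Delta=C_A-C_F$.

The $1/N$ and $1/M$ terms are treated in parallel and labelled $i=x,z$:

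| $i$ | $n$ | $L$ | $L'$ | $\mu_c^2$ | $\sigma$ | $t$ | $\phi$ |
|---|---|---|---|---|---|---|---|
| $x$ | $N$ | $\ln\bar N$ | $\ln\bar M$ | $Q^2/\bar M$ | $+1$ | $2T_F=1$ | $1$ |
| $z$ | $M$ | $\ln\bar M$ | $\ln\bar N$ | $Q^2/\bar N$ | $-1$ | $2C_F$ | $1-\epsilon$ |

In both cases the soft scale is $\mu_s^2=\mu_c^2e^{-L}=Q^2/(\bar N\bar M)$. We abbreviate $a_c=a(\mu_c^2)$ and $a_s=a(\mu_s^2)$, and often drop the label $i$.

Through NLP the double moments of the transverse structure function are

$$
\tilde{\cal F}^h_T=\sum_{q,\bar q}e_q^2\,{\cal C}_0
\left[\Big(1+\frac{\rho_x}{N}\Big)\tilde q^N+\frac{t_xc_x}{N}\,\tilde g^N\right]
\left[\Big(1+\frac{\rho_z}{M}\Big)\tilde D_q^{h,M}+\frac{t_zc_z}{M}\,\tilde D_g^{h,M}\right].\tag{1}
$$

Here ${\cal C}_0(N,M)$ is the known leading-power coefficient function [1,6,7]. Terms of order $1/N^2$, $1/(NM)$ and $1/M^2$ are neglected. Our task is to find $\rho_i$ and $c_i$.

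### 2.2 Input

We use four ingredients from the literature. They have the usual status of all-order statements in perturbative QCD, and we do not rederive them.

**(i) Collinear factorization.** Let $p$ and $p'$ be the momenta of the incoming and fragmenting partons, and $k$ the total unobserved momentum. Then

$$2\hat x\,p\cdot k=Q^2(1-\hat z),\qquad (p'+k)^2=Q^2(1-\hat x)/\hat x .$$

For $\hat z\to1$ at fixed $\hat x$, all radiation is therefore collinear to $p$ or soft. The unfactorized cross section is the squared quark form factor times the bare beam function at virtuality $s=Q^2(1-\hat z)$. For $\hat x\to1$ at fixed $\hat z$, the same holds with the fragmenting jet function at $s=Q^2(1-\hat x)$. See [9,15]; the first statement has been verified through three loops [5].

We call these bare functions $b$. The Mellin transform in the variable that tends to one becomes a Laplace transform in $s$, with weight $e^{-\tau}$ and $\tau=se^{-\gamma_E}/\mu_c^2$. The NLP terms in (1) are the $1/n$ terms of $b(n,\mu_c^2)$.

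The longitudinal structure function and the channel $g\to g$ are power suppressed in both limits. The channels $q\to q'$ and $q\to\bar q$ need two soft-quark emissions and are of order $1/n^2$. Eq. (1) thus gives the whole cross section through NLP.

**(ii) Regions.** At large $n$ every real parton in $b$ is soft, and every loop is collinear or soft. At $m$-th order in the bare coupling $\hat a$, the coefficient of each power of $1/n$ is therefore

$$
\hat a^m\sum_{j=1}^m b_{mj}(\epsilon)\,(\mu_c^2)^{-(m-j)\epsilon}(\mu_s^2)^{-j\epsilon}.\tag{2}
$$

There is no $j=0$ term because purely virtual corrections to $b$ are scaleless. This is the method of regions [16]. The same structure underlies [10–12].

**(iii) Diagonal splitting functions.** With $df/d\ln\mu^2=Pf$,

$$
P_{qq}=-A_qL+B_q+\frac{p_0(a)-\sigma A_q^2L}{n}+\dots,\qquad P_{gg}=-A_gL+B_g+\dots\tag{3}
$$

The function $p_0=-2C_Fa+O(a^2)$ is independent of $L$. The form of the $1/n$ term follows from reciprocity [17]. We define

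$$A_\Delta=A_g-A_q=4\Delta a(1+Ka+\dots),\qquad B_\Delta=B_g-B_q=(\beta_0-3C_F)a+\dots,$$

and $P_\Delta=-A_\Delta L+B_\Delta$, where $K=(\frac{67}9-2\zeta_2)C_A-\frac{10}9n_f$.

The off-diagonal splitting function for a single quark is written $t\,\Pi(a,L)/n$, with $\Pi=a+\dots$. It is the spacelike $P_{qg}$ for $i=x$ and the timelike $P_{gq}$ for $i=z$.

**(iv) One soft quark.** The amplitude with one soft quark and only collinear loops equals the tree amplitude times the radiative jet function $J(p^2)$ [18,19]. The off-diagonal $j=1$ terms of (2) hence sum to

$$
b^{(j=1)}_{\rm off}=\frac{t\,\phi}{n}\,\hat a\,\mu_s^{-2\epsilon}\int_0^\infty\frac{d\tau}{\tau}\,e^{-\tau}(\tau e^{\gamma_E})^{-\epsilon}\,\big|J_{\rm bare}(-\sigma s)\big|^2 .\tag{4}
$$

The prefactor is the endpoint limit of the one-loop $b$, and $\phi$ comes from the $d$-dimensional tree splitting function. From [19],

$$
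J_{\rm bare}=1-\hat a\,\Delta\,(-p^2-i0)^{-\epsilon}\Big[\frac2{\epsilon^2}-1-\zeta_2+O(\epsilon)\Big]+O(\hat a^2),\tag{5}
$$

$$
\frac{dJ(\mu)}{d\ln\mu^2}=\Big[\frac{A_\Delta}2\ln\frac{-p^2-i0}{\mu^2}+\chi\Big]J(\mu).\tag{6}
$$

The renormalized $J(\mu)$ is finite, and tends to $J_{\rm bare}$ as $\mu\to0$ for $\epsilon<0$. The operator $\chi$ is a scale-invariant convolution. At one loop it multiplies $(-p^2)^\eta$ by

$$a\,(2C_F-C_A)\,[\psi(1+\eta)+\psi(1-\eta)+2\gamma_E].$$

### 2.3 A bound on logarithms

Let ${\cal S}$ be the set of power series in $a_c$ and $a_s$ that vanish at $a_s=0$ and whose coefficients are $L$-independent Laurent series in $\epsilon$. This set is closed under multiplication by any such series in $a_c$ and $a_s$, vanishing at $a_s=0$ or not. It is also closed under $\partial/\partial\ln\mu_c^2$ at fixed $L$.

Since $\hat a\mu^{-2\epsilon}$ is a series in $a(\mu^2)$, eq. (2) gives

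$$
b_{qq}=b_0\Big(1+\frac rn\Big),\qquad b_{\rm off}=b_0\,\frac{t\,R}{n},\qquad r,R\in{\cal S},
$$

where $b_0$ is the leading-power term.

**Lemma.** *If $w\in{\cal S}$ is finite as $\epsilon\to0$ at fixed $a_c$ and $L$, then its coefficient of $a_c^m$ at $\epsilon=0$ is a polynomial in $L$ of degree at most $m-1$. If in addition $w=O(a_s^2)$, the degree is at most $m-2$.*

*Proof.* Put $Y=e^{\epsilon L}$ and $\Lambda=(Y-1)/\epsilon$. The coefficient of $a_c^m$ in $a_s$ is $Y$ times a polynomial in $Y$ of degree at most $m-1$. The same then holds for $w$, so its coefficient can be written

$$
Y\sum_{j=0}^{m-1}w_{mj}(\epsilon)\,\Lambda^j .\tag{7}
$$

Suppose the highest pole among the $w_{mj}$ has order $h>0$. Multiply (7) by $\epsilon^h$ and let $\epsilon\to0$, so that $Y\to1$ and $\Lambda\to L$. The limit is a nonzero polynomial in $L$, which contradicts finiteness. All $w_{mj}$ are therefore regular, and the first claim follows. For $w=O(a_s^2)$, repeat the argument with prefactor $Y^2$ and $j\le m-2$. ∎

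Mass factorization relates $r$ and $R$ to the finite functions in (1). Let $Z(\mu)$ be the $\overline{\rm MS}$ matrix of collinear poles. It solves the DGLAP equation with $Z(0)=1$. The form factor and the poles of the other hadronic leg cancel in the ratios $r$ and $R$, leaving

$$
r=\rho+\int_0^{\mu^2}\frac{dk^2}{k^2}\,(p_0-\sigma A_q^2L),\qquad
R=c\,\frac{Z_{gg}}{Z_{qq}}+\frac nt\,\frac{Z_{\rm off}}{Z_{qq}},\tag{8}
$$

with $Z_{gg}/Z_{qq}=\exp\int_0^{\mu^2}(dk^2/k^2)P_\Delta$. Anomalous dimensions under an integral are evaluated at $a(k^2)$. Eq. (8) shows that $\rho$ and $c$ depend on $Q$ and $L'$ only through $\mu_c$.

### 2.4 The quark channel

We construct an element of ${\cal S}$ with the same poles as $r$:

$$
r_*=\int_0^{\mu_s^2}\frac{dk^2}{k^2}\Big[p_0-\sigma A_q\int_0^Ldl\,A_q\big(a(k^2e^l)\big)\Big].
$$

The inner integral is the difference of a series in $\hat a(k^2e^L)^{-\epsilon}$ and the same series in $\hat a(k^2)^{-\epsilon}$. The outer integral divides each monomial of order $m$ by $-m\epsilon$. Every monomial contains a factor $\hat a\mu_s^{-2\epsilon}$, so $r_*\in{\cal S}$.

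Subtracting from $r_*$ the integral in (8) at $\mu=\mu_s$ leaves

$$
\rho_*=\sigma\int_0^{a_s}\frac{da\,A_q(a)}{\epsilon a+\beta(a)}\int_0^Ldl\,\Big[e^{-l(\epsilon a+\beta)\partial_a}-1\Big]A_q(a).
$$

Each term in the expansion of the bracket has a factor $\epsilon a+\beta$ on its left, which cancels the denominator. Hence $\rho_*$ is finite.

It follows that $\rho(\mu_s)-\rho_*=r-r_*$ is a finite element of ${\cal S}$. By the lemma it has no terms $a^mL^m$. These terms can therefore be read off from $\rho_*$ at $\epsilon=0$, where only the one-loop $A_q$ and $\beta$ contribute to them. With $v=\beta_0a_sL$,

$$
\rho(\mu_s)=\sigma\frac{16C_F^2}{\beta_0^2}\int_0^v\frac{dv'}{v'}\big[\ln(1+v')-v'\big]
=-\sigma\frac{16C_F^2}{\beta_0^2}\big[{\rm Li}_2(-v)+v\big].\tag{9}
$$

We now evolve to $\mu=Q$ using (8). Set $\lambda_x=\beta_0a(Q^2)\ln\bar N$, $\lambda_z=\beta_0a(Q^2)\ln\bar M$ and $\lambda=\lambda_x+\lambda_z$, so that $v=\lambda_i/(1-\lambda)$. The evolution adds

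$$-\frac{2C_F}{\beta_0}\ln(1-\lambda)+\sigma\frac{16C_F^2}{\beta_0^2}(v-\lambda_i),$$

and we find

$$
\boxed{\;\rho_i=-\frac{2C_F}{\beta_0}\ln(1-\lambda)-\sigma_i\,\frac{16C_F^2}{\beta_0^2}\left[{\rm Li}_2\Big(\frac{-\lambda_i}{1-\lambda}\Big)+\lambda_i\right].\;}\tag{10}
$$

This contains every term $a^m\ln^j\bar N\,\ln^{m-j}\bar M$ of $\rho_i$, which is the usual NLL counting.

### 2.5 The gluon channels

Let $c^0(a,L)$ and $\kappa(a,L)$ be the values of $c$ and $\partial c/\partial\ln\mu_c^2$ at $\mu=\mu_c$. Both are finite, and we keep their dependence on $\epsilon$. The last term of $R$ in (8) does not depend on $\mu_c$, so

$$
\frac{\partial R}{\partial\ln\mu_c^2}=\kappa(a_c,L)\,\frac{Z_{gg}(\mu_c)}{Z_{qq}(\mu_c)} .\tag{11}
$$

The $\mu$-independence of $R$ gives $dc/d\ln\mu^2=-P_\Delta c-\Pi$, and hence

$$
\kappa=\Pi+\big[P_\Delta-(\epsilon a+\beta)\partial_a\big]c^0 .\tag{12}
$$

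Integrating (11) over $\mu_c$ at fixed $\mu=Q$ gives

$$
\boxed{\;c=c^0\big(a(Q^2),L\big)-\int_{\mu_c^2}^{Q^2}\frac{dk^2}{k^2}\,\kappa\big(a(k^2),L\big)\exp\Big[-\int_{k^2}^{Q^2}\frac{dk'^2}{k'^2}P_\Delta\Big].\;}\tag{13}
$$

All dependence on the second Mellin variable is thus governed by $\kappa$.

To compute $\kappa$ we first remove its double logarithms. Define

$$
\ln E=\int_{\mu_s^2}^{\mu_c^2}\frac{dk^2}{k^2}A_\Delta\ln\frac{k^2}{\mu_s^2},\tag{14}
$$

$$
\ln X_c=-\int_0^{\mu_c^2}\frac{dk^2}{k^2}\Big[A_\Delta\ln\frac{\mu_c^2}{k^2}-B_\Delta\Big],\qquad
\ln X_s=\int_0^{\mu_s^2}\frac{dk^2}{k^2}A_\Delta\ln\frac{\mu_s^2}{k^2}.
$$

The factor $E$ is finite, $X_c$ is a series in $a_c$, and $X_s$ is a series in $a_s$. Combining the integrals gives $X_cX_s=E\,Z_{gg}(\mu_c)/Z_{qq}(\mu_c)$. By (11),

$$
w\equiv\frac\kappa E=\frac1{X_cX_s}\frac{\partial R}{\partial\ln\mu_c^2}
$$

is a finite element of ${\cal S}$. The lemma shows that $w$ has only single logarithms, to all orders. By (4), its part linear in $a_s$ is

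$$
w=\phi\,a_s\int_0^\infty d\tau\,e^{-\tau}(\tau e^{\gamma_E})^{-\epsilon}\,\frac{|J_{\rm bare}|^2}{X_c}+O(a_s^2).\tag{15}
$$

Next we build a finite element of ${\cal S}$ with the same linear part. Let $\ell=\ln[(-p^2-i0)/\mu_c^2]$, whose real part is $\ln(\tau e^{\gamma_E})$, and define

$$
\Phi(\mu)=J(\mu)\exp\Big\{\frac12\int_{\mu^2}^{\mu_c^2}\frac{dk^2}{k^2}\Big[A_\Delta\ln\frac{\mu_c^2}{k^2}-B_\Delta\Big]\Big\}.
$$

This is finite for $\mu>0$, and $\Phi(0)=J_{\rm bare}X_c^{-1/2}$. From (6),

$$
\frac{d\Phi}{d\ln\mu^2}=\Big[\frac{A_\Delta\ell+B_\Delta}2+\chi\Big]\Phi .\tag{16}
$$

The scale $\mu$ enters (16) only through $a(\mu^2)$. Solving it as a power series from $a=0$ shows that $\Phi(\mu_s)$ is a series in $a_c$ and $a_s$ with no other dependence on $L$. Therefore

$$
w_*=\phi\,a_s\int_0^\infty d\tau\,e^{-\tau}(\tau e^{\gamma_E})^{-\epsilon}\,|\Phi(\mu_s)|^2
$$

is a finite element of ${\cal S}$, and $w-w_*=O(a_s^2)$. By the second part of the lemma, $w$ and $w_*$ have the same terms $a^mL^{m-1}$. Soft loops and multiple soft emissions are thereby accounted for without being computed.

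At $\epsilon=0$ these terms need only the one-loop kernel in (16) and the initial value $\Phi(\mu_c)=1+O(a_c)$. As in [19], the solution is a pure power of $p^2$:

$$
\Phi(\mu_s)=e^{-\nu\ell}\Big(\frac{a_s}{a_c}\Big)^{\frac{3C_F-\beta_0}{2\beta_0}}
\left[e^{2\gamma_E\nu}\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\right]^{\frac{C_A-2C_F}{2\Delta}},
\qquad \nu=\frac{2\Delta}{\beta_0}\ln\frac{a_s}{a_c}.
$$

The timelike phase cancels in $|\Phi|^2$, and the $\tau$ integral gives $e^{-2\gamma_E\nu}\Gamma(1-2\nu)$. For both gluon channels we find

$$
\boxed{\;\kappa^{\rm NLL}=a_c\,E\,\Big(\frac{a_s}{a_c}\Big)^{3C_F/\beta_0}e^{-2\gamma_E\nu}\,\Gamma(1-2\nu)\left[e^{2\gamma_E\nu}\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\right]^{\frac2{N_c^2+1}}.\;}\tag{17}
$$

With two-loop $A_\Delta$ and $\beta$ in (14), this gives all terms $a^mL^{m+1}$ and $a^mL^m$ of $\ln(\kappa/a_c)$. In (13) it is used with $a_c=a(k^2)$ and $a_s=a(k^2e^{-L})$.

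### 2.6 Three towers in the $\overline{\rm MS}$ scheme

It remains to find $c^0$. Let a subscript $m$ denote the coefficient of $a^m$. Eq. (12) reads

$$
m\,\epsilon\,c^0_m=\Pi_m-\kappa_m+\big[(P_\Delta-\beta\partial_a)c^0\big]_m .\tag{18}
$$

The last term involves only lower orders of $c^0$. Since $\Pi_m$ is independent of $\epsilon$, setting $\epsilon=0$ determines $\Pi_m$. Division by $\epsilon$ then determines $c^0_m$. The $d$-dimensional $\kappa$ thus fixes both functions uniquely.

Assign weights $-2$, $+1$ and $-1$ to $a$, $L$ and $\epsilon$. By (18), a term of weight $W$ in $\kappa$ affects only terms of weight at most $W+1$ in $c^0$. The three highest towers of $c^0$, namely $a^mL^{2m-1}$, $a^mL^{2m-2}$ and $a^mL^{2m-3}$, therefore require $\kappa$ only at weights $W\ge-4$.

All terms of $E$ have weight at most zero. By (7), the order $a^m$ of $w$ has weight at most $-m-1$. We thus need $w$ only through $a^3$, and at that order only the leading logarithm, which (17) supplies.

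For the lower orders, insert (5) and

$$X_c^{-1}=1+a_c\Big[\frac{4\Delta}{\epsilon^2}+\frac{\beta_0-3C_F}{\epsilon}\Big]+\dots$$

into (15). The one-loop term of $|J_{\rm bare}|^2$ acquires the relative factor

$$e^{-\gamma_E\epsilon}\,\frac{\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}=1+\frac32\zeta_2\epsilon^2+\dots,$$

and a further factor $\cos\pi\epsilon$ for $i=z$. The double poles cancel. Finiteness fixes the pole of the $a_s^2$ term, so through second order

$$
w=\phi\,e^{-\gamma_E\epsilon}\Gamma(1-\epsilon)\Big[a_s+\Big(\frac{\beta_0-3C_F}\epsilon+u\Big)a_s(a_c-a_s)+\xi\,a_s^2\Big].
$$

Here $u_x=2\Delta(1-2\zeta_2)$, $u_z=2\Delta(1+4\zeta_2)$, and $\xi$ is a constant. Terms of order $\epsilon$ in $u$ and $\xi$ have weight below $-4$.

Using $a_s=aY(1+\beta_0a\Lambda+\dots)$ with $a=a_c$, we obtain, through weight $-4$,

$$
\boxed{\;\kappa=\phi\Big(1+\frac{\zeta_2\epsilon^2}2\Big)E\,Y\Big\{a+a^2\big[(3C_F-\epsilon u)\Lambda+\xi Y\big]+a^3\Lambda^2\Big[\frac32C_F(3C_F+\beta_0)+8\zeta_2\Delta^2\Big]\Big\},\;}\tag{19}
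$$

where $E$ is evaluated with the $d$-dimensional coupling.

The constant $\xi$ follows from the two-loop splitting functions [20], whose large-$n$ limits are

$$
\Pi_{2,x}=-2\Delta L^2+2C_A+(5-2\zeta_2)C_F,
$$
$$
\Pi_{2,z}=-2\Delta L^2+4\Delta L+(2+12\zeta_2)C_A+(8-14\zeta_2)C_F .
$$

At $\epsilon=0$, eq. (18) gives $c^0_{1,x}=-L$, $c^0_{1,z}=1-L$ and $\kappa_2=\Pi_2-(4\Delta L+3C_F)c^0_1$. Eq. (19) gives $\kappa_2=2\Delta L^2+3C_FL+\xi$. The logarithms agree in both channels, and

$$
\xi_x=2C_A+(5-2\zeta_2)C_F,\qquad \xi_z=\xi_x+12\zeta_2\Delta .\tag{20}
$$

Eqs. (13) and (18)–(20) determine, for every $m$, all terms $a^m\ln^j\bar N\ln^k\bar M$ with $j+k\ge2m-3$ in both gluon coefficient functions.

## 3. Analytical Results

### 3.1 Expansions

At leading weight, (12) gives $c^0=(\Pi-\kappa)/(4\Delta aL)$ at $\epsilon=0$. The leading splitting function is the same in both channels. It equals $a\,{\cal B}_0(4\Delta aL^2)$ [10], where ${\cal B}_0(v)=\sum_m{\sf B}_mv^m/(m!)^2$ and ${\sf B}_m$ are the Bernoulli numbers, with ${\sf B}_1=-\frac12$. Eq. (13) then gives the highest tower in closed form:

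$$
c^{\rm LL}=\frac{{\cal B}_0(4\Delta aL^2)-\exp[2\Delta aL(L+2L')]}{4\Delta L}.\tag{21}
$$

For three towers, let $\hat c$ and $\hat\Pi$ solve (18) with $\phi=1$. At $\epsilon=0$,

$$
\begin{aligned}
\hat c={}&-aL-a^2\Big[\frac\Delta3L^3+\frac32C_FL^2+\Big(\xi-\frac u2-\zeta_2\Delta\Big)L\Big]\\
&-a^3\Big[\frac{\Delta^2}3L^5+\frac{\Delta(39C_F+7\beta_0)}{36}L^4\\
&\qquad\quad+\Big(\frac{C_F(3C_F+\beta_0)}2+\frac{\Delta(4K+2\xi+3u)}9+6\zeta_2\Delta^2\Big)L^3\Big]+\dots
\end{aligned}\tag{22}
$$

For an incoming gluon, $c^0_x=\hat c$ with $u=u_x$ and $\xi=\xi_x$. For a fragmenting gluon, substitution in (12) shows that $c_z^0=(1-\epsilon)\hat c+\int_0^a da'\,\hat\Pi/a'$. With $u=u_z$ and $\xi=\xi_z$ this gives

$$
c^0_z=\hat c+a-a^2\Delta L^2+\frac{a^3\Delta}9\big[2\Delta L^4+(\beta_0-3C_F)L^3\big]+\dots\tag{23}
$$

Eq. (13) restores the second Mellin variable. With $\Omega=4\Delta L+3C_F$,

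$$
\begin{aligned}
c={}&c^0-aL'-a^2\Big[\kappa_2L'+\frac\Omega2L'^2\Big]\\
&-a^3\Big[\kappa_3L'+\frac{\kappa_2(\Omega+\beta_0)+4\Delta KL}2L'^2+\frac{\Omega(\Omega+\beta_0)}6L'^3\Big]+\dots,
\end{aligned}\tag{24}
$$

$$
\kappa_3=2\Delta^2L^4+\frac23\Delta(\beta_0+9C_F)L^3+\Big[2\Delta(K+\xi)+8\zeta_2\Delta^2+\frac32C_F(3C_F+\beta_0)\Big]L^2 .
$$

### 3.2 Checks

At first order and $N=M$, eq. (24) gives $c_x=-2aL$ and $c_z=a(1-2L)$. These agree with the endpoint limits of eqs. (52) and (47) of [21].

The recursion also returns the splitting functions beyond two loops, which were not used as input:

$$
\Pi_{3,x}=\frac23\Delta^2L^4+\frac\Delta3(\beta_0-3C_F)L^3+2\Delta\big[2\Delta(1+\zeta_2)-K-\xi_x\big]L^2,
$$
$$
\Pi_{3,z}=\Pi_{3,x}-4\Delta^2L^3-\Delta(3C_F+\beta_0)L^2,
$$
$$
\Pi_{4,x}=\frac{\Delta^2}9(6C_F-\beta_0)L^5+\Big[\frac29\Delta^2(4K+5\xi_x)-\frac83(1+\zeta_2)\Delta^3-\frac\Delta{36}(\beta_0-3C_F)(2\beta_0-3C_F)\Big]L^4 .
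$$

The first expression reproduces the three highest logarithms of the three-loop $P_{qg}$ [22]. The second gives

$$\frac{400}{81}\ln^4(1-z)+\Big(\frac{520}{27}+\frac{80}{81}n_f\Big)\ln^3(1-z)$$

for the timelike $P_{gq}$, as in [23]. The third reproduces the four-loop prediction of [24], including the coefficients $(\frac{293}{27}-\frac{80}9\zeta_2)\Delta^3$ and $(\frac{4477}{162}-8\zeta_2)\Delta^2C_F$ in $2\Pi_{4,x}$. The spacelike comparisons test the term $8\zeta_2\Delta^2$ in (19), which comes from $\Gamma(1-2\nu)$ in (17).

In the quark channel, (9) expands as $\sigma[-4C_F^2a_s^2L^2+\frac{16}9\beta_0C_F^2a_s^3L^3+\dots]$. For $\sigma=1$ these are the coefficients extracted from fixed-order Drell–Yan results in [8].

The argument of sect. 2.4 also applies to inclusive DIS and SIA. There the $A_q^2$ term of the integrand of $r_*$ gives the evolution-kernel coefficients $16\sum_{j\le m}1/j=16,\,24,\,\frac{88}3,\,\frac{100}3,\dots$, in agreement with [11,13,14].

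We have not compared (22)–(24) with the second- and third-order SIDIS coefficient functions of [3,5]. That comparison would be a further independent test.

### 3.3 Relation to DIS and SIA

The unfactorized DIS and SIA structure functions have the form (2) at NLP, with scales $Q^2$ and $Q^2e^{-L}$ [11]. Evaluated at $Q^2=\mu_c^2$, they obey (8) with the same $Z$ as SIDIS. Subtracting gives

$$r-r^{\rm incl}=\rho-\rho^{\rm incl},\qquad \frac{R-R^{\rm incl}}{X_cX_s}=\frac{c^0-c^{0,\rm incl}}E .$$

Both are finite elements of ${\cal S}$, so at order $a^m$ they have degree at most $m-1$ in $L$.

Let ${\cal F}_q$ and ${\cal D}_q^h$ be the contributions of one quark flavour to the transverse DIS and SIA structure functions, including their gluon terms. We normalize them to $\tilde q^N$ and $\tilde D_q^{h,M}$ at lowest order. Then

$$
\tilde{\cal F}_T^h\simeq\sum_{q,\bar q}e_q^2\,{\cal C}_0\;
\frac{{\cal F}_q(N,Q^2/\bar M)}{{\cal C}_0^{\rm DIS}(N,Q^2/\bar M)}\;
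\frac{{\cal D}^h_q(M,Q^2/\bar N)}{{\cal C}_0^{\rm SIA}(M,Q^2/\bar N)},\tag{25}
$$

where the denominators are the leading-power inclusive coefficient functions.

At $\mu=\mu_c$, the NLP corrections to either ratio are $a_c/n$ times single-logarithmic series. These multiply the quark distribution, or $E$ times the gluon distribution. The dilogarithm in (10) and the Bernoulli function in (21) are thus both contained in inclusive structure functions at shifted scales.

## 4. Conclusions

We have resummed the threshold logarithms of SIDIS at next-to-leading power in all contributing channels. Eq. (10) gives the quark channel to NLL accuracy. Eqs. (13) and (17) give, to the same accuracy, the $M$-dependence of the gluon-initiated channel and the $N$-dependence of the gluon-fragmentation channel. Their one-variable boundary terms $c^0$ are determined through three towers at every order, rather than by a closed NLL formula.

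These are statements about the perturbative series, and they rest on the inputs of sect. 2.2. We have made no numerical study. In such a study the Mellin contours must avoid both the Landau pole and the pole of (17) at $\nu=1/2$, which lies at $a_s/a_c\approx3.9$ for $n_f=3$. Combined with the inclusive DIS results of [11] for the denominator, our formulas allow resummed analyses of SIDIS multiplicities to include the gluon distribution and the gluon fragmentation function beyond fixed order.
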